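\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathsf{E}}
\def\Prob{\mathsf{Pr}}
\def\eps{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\title{Sampling Pseudoconvex Bodies: Polynomial-Time Volume Beyond Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convexity is a condition along real lines. We show that for sampling and volume computation it can be
replaced by a much weaker condition along complex lines. Let $K\subseteq\C^n$ be a balanced
\emph{pseudoconvex} body given by a membership oracle. We sample $K$ and estimate its volume in time
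polynomial in $n$, the inverse error, the logarithm of the aspect ratio, and a linearly invariant
surface-to-volume ratio, which is at most $n$ if $K$ is convex. We assume no warm start, no initial
rounding and no bound on the isoperimetric constant. The class contains the unit balls of complex
subspaces of $L_p$ and of the Schatten classes for every fixed $0<p<1$, and the result extends to
densities that are not quasi-concave. For well-rounded bodies with a Lipschitz gauge, volume
computation takes $\tilde O(n^3/\eps^2)$ queries, matching the best bound known for convex bodies.
The condition is essentially tight: relaxing it by $\kappa$ forces $e^{\Omega(\kappa n)}$ queries.
As an application, the volume cut out of the unit ball by homogeneous polynomial inequalities
$|P_j|<1$ with polynomially bounded coefficients can be approximated in polynomial time over $\C$,
while over $\R$ this is NP-hard even within a factor $2^n$.
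\end{abstract}

\section{Introduction}

Given a set $K$ by a membership oracle and an error $\eps>0$, we would like to (i) generate a point
whose law is within total variation distance $\eps$ of uniform on $K$, and (ii) estimate $\vol(K)$
within a factor $1\pm\eps$. Dyer, Frieze and Kannan \cite{DFK} solved both problems in polynomial time
for convex bodies, and their theorem was extended to logconcave functions \cite{AK,LV}. Volume
computation now takes $\tilde O(n^3/\eps^2)$ queries, by the algorithm of Cousins and Vempala
\cite{CV} and the rounding procedure of Liu, Peng, Stepin and Tang \cite{LPST}.

Much less is known without convexity. Chandrasekaran, Deshpande and Vempala \cite{CDV09} asked which
conditions along lines imply good isoperimetry. On the scale that runs from concave to quasi-concave
functions, they located the limit at $1/(n-1)$-harmonic-concavity. Their sampler needs a warm start,
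and its cost is polynomial in the diameter and in a smoothness parameter. Chandrasekaran, Dadush and
Vempala \cite{CDV10} treated star-shaped bodies whose convex kernel holds an inverse polynomial
fraction of the volume. Recently Vempala and Wibisono \cite{VW} showed that a Poincar\'e inequality
and a volume growth condition suffice for sampling \emph{from a warm start}. They leave open how to
obtain such a start for a nonconvex body, observing that the known techniques rely on convexity.
Rounding and volume computation face the same obstacle, since they need good isoperimetry along a
whole sequence of distributions.

In this paper we carry out the whole program, with cold start, rounding and volume computation, for a
classical family of nonconvex sets. This family is also defined by a condition along every line, but
the lines are complex.

\subsection{From convex to pseudoconvex}

We identify $\C^n$ with $\R^{2n}$, assume $n\ge2$, and write $B$ for the open Euclidean unit ball.
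A \emph{balanced body} is a nonempty bounded open set $K\subseteq\C^n$ with $\zeta K\subseteq K$ for
all complex $|\zeta|\le1$. Its \emph{gauge} is $h(z)=\inf\{t>0: z\in tK\}$, so that $K=\{h<1\}$. An
upper semicontinuous function is \emph{plurisubharmonic} (psh) if it is subharmonic on every complex
line. A function is \emph{circular} if it is invariant under $z\mapsto e^{i\theta}z$. A balanced body is
\[
\begin{cases}
\text{\emph{convex} if} & h(z)\le \frac12\big(h(z+w)+h(z-w)\big),\\[4pt]
\text{\emph{pseudoconvex} if} & \log h(z)\le \frac1{2\pi}\int_0^{2\pi}\log h(z+e^{i\theta}w)\,d\theta,
\end{cases}
\]
for all $z,w$. The second condition says that $\log h$ is psh. For balanced bodies it is equivalent to
the usual pseudoconvexity of complex analysis \cite{JP}. For $\kappa>0$ we call $K$
\emph{$\kappa$-pseudoconvex} if $\log h+\kappa\log|z|$ is psh. Among balanced bodies,
\[
\text{convex}\subsetneq\text{pseudoconvex}\subsetneq\text{$\kappa$-pseudoconvex}\subsetneq\text{star-shaped}.
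\]
A pseudoconvex body can meet a real line in arbitrarily many intervals. It can also be a very thin
shell around a curved set, where a walk with straight steps can hardly move. To measure this, we say
that $K$ has \emph{parameters} $(\sigma,p)$, with $\sigma\ge1$ and $0<p\le1$, if
\begin{equation}\label{eq:param}
\vol\big(K\setminus(K+tw)\big)\le\sigma t^p\vol(K)\qquad\text{for all } t>0,\ w\in\conv K .
\end{equation}
This is a condition on average, and it is invariant under invertible complex linear maps. The main case
is $p=1$. Then one can take $\sigma$ to be the ratio of surface area to volume for any linear image of
$K$ inside $B$. A convex balanced body has parameters $(n,1)$, since
$K\cap(K+tw)\supseteq \frac t2w+(1-\frac t2)K$ for $t<2$.

\subsection{Examples}\label{sec:examples}

\paragraph{Quasi-norms.} Call $h$ a $p$-norm if $h^p$ is subadditive. By Carath\'eodory's theorem,
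$h^p\le 2n+1$ on $\conv K$. Hence $K\setminus(K+tw)\subseteq\{1-(2n+1)t^p\le h^p<1\}$, and $K$ has
parameters $(6n^2/p,\,p)$. Psh quasi-norms are a standard class in the theory of quasi-Banach spaces
\cite{DGT}. They include the quasi-norm of every complex subspace of $L_p$. They also include the
Schatten $p$-quasi-norms, whose $p$-th powers are subadditive \cite{McC}. Indeed,
$\|M\|_p^p=c_p\int_0^\infty\log\det(I+tMM^*)\,t^{-1-p/2}dt$, and the determinant is a sum of squared
moduli of polynomials in $M$. The kernel of the $\ell_p$ ball with $p<1$ is a single point, so these
bodies are not covered by \cite{CDV10}.

\paragraph{Polynomial inequalities.} For arbitrary homogeneous polynomials $P_j$ of positive degrees,
the set $\{z\in B: |P_j(z)|<1 \text{ for } j=1,\dots,k\}$ is a balanced pseudoconvex body.

\paragraph{Densities.} The corresponding densities are $e^{-\varphi}$ with $\varphi$ circular and psh.
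Unlike the harmonic-concave and quasi-concave classes, this class is closed under products. It contains
the standard Cauchy density on $\R^{2n}$ and every product $\prod_j(1+|P_j|^2)^{-\beta_j}$ with
$\beta_j\ge0$. It also encodes logconcave densities that have no symmetry. Let $V$ be convex on $\R^m$
with $|\partial_iV|\le2k$, and for $z_1,\dots,z_m\in\C^k$ put $y_i=\log|z_i|$. Then
$\varphi=V(y)+2k\sum_i y_i$ is circular and psh, and under $e^{-\varphi}$ the vector $y$ has density
proportional to $e^{-V}$.

\subsection{Our results}

Our algorithms are randomized, use real arithmetic, and are given the parameters named in the
statements. Throughout, $0<\eps<1/2$. To \emph{sample} is to output a point within total variation
distance $\eps$ of the target. To \emph{estimate} is to achieve relative error $\eps$ with probability
at least $3/4$. The notation $\tilde O$ hides a fixed power of the logarithms of the parameters.

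\begin{theorem}\label{thm:main}
Let $K\subseteq\C^n$ be a balanced pseudoconvex body with parameters $(\sigma,p)$ and
$B\subseteq K\subseteq RB$. One can sample uniformly from $K$ and estimate $\vol(K)$ using
\[
\big(n\sigma\log(2R)/\eps\big)^{O(1/p)}
\]
membership queries and arithmetic operations.
\end{theorem}

In particular, for each fixed $p$ the theorem of Dyer, Frieze and Kannan holds for the unit ball of
every psh $p$-norm, with no further hypothesis. There is also a version for densities.

\begin{corollary}\label{cor:density}
Let $\Omega$ be a balanced pseudoconvex body with $B\subseteq\Omega\subseteq RB$. Let $\varphi\ge0$ be
circular and psh on $\Omega$, with $\varphi\le1$ on $B$, and let $f=e^{-\varphi}1_\Omega$. Suppose that
$\int|f(z+tw)-f(z)|\,dz\le\sigma t\int f$ for all $t>0$ and $w\in\conv\Omega$. Given an evaluation
oracle for $f$, one can sample according to $f$ and estimate $\int f$ in time polynomial in
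$n,\sigma,\log(2R)$ and $1/\eps$.
\end{corollary}

A convex body contains $B$ exactly when its gauge is $1$-Lipschitz. With this normalization we recover
the bound of \cite{CV}, which is cubic in the well-rounded case $R=O(\sqrt n)$.

\begin{theorem}\label{thm:fast}
Let $K\subseteq RB$ be a balanced pseudoconvex body with a $1$-Lipschitz gauge. One can sample
uniformly from $K$ with $\tilde O(n^2R^2)$ expected queries, and estimate $\vol(K)$ with
$\tilde O(n^2R^2/\eps^2)$ expected queries.
\end{theorem}

Both isoperimetry and tractability fail just outside the class.

\begin{theorem}\label{thm:limit}
Let $10/n\le\kappa\le1$.
\begin{enumerate}
\item[(a)] For even $n$ there is a $\kappa$-pseudoconvex body with $B\subseteq K\subseteq 2B$ whose
uniform measure has Poincar\'e constant at least $1.2^{\kappa n}/400$.
\item[(b)] Consider $\kappa$-pseudoconvex bodies with $B\subseteq K\subseteq(100/\kappa)B$ and a
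$(21/\sqrt\kappa)$-Lipschitz gauge. Approximating their volume within a factor $2$, or sampling them
within total variation distance $1/4$, requires $\Omega(e^{\kappa n/4})$ queries.
\end{enumerate}
\end{theorem}

The bodies in (b) have parameters $(\mathrm{poly}(n),1)$. For balanced bodies with such parameters
the picture is therefore as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Nature of $K$ & Polynomial-time sampling and volume?\\
\hline
Convex & Yes \cite{DFK}\\
Pseudoconvex & Yes\\
$\kappa$-pseudoconvex, $\kappa=\omega(\log n/n)$ & No\\
Star-shaped & No\\
\hline
\end{tabular}
\end{center}

The complex structure also matters for sets that are given explicitly.

\begin{theorem}\label{thm:poly}
Let $P_1,\dots,P_k$ be homogeneous polynomials of positive degrees in $n$ variables, each with
coefficients of total absolute value at most $A\ge1$. The volume of
\[
\{z\in\C^n: |z|<1,\ |P_1(z)|<1,\dots,|P_k(z)|<1\}
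\]
can be estimated with $\tilde O(n^2A^2/\eps^2)$ expected evaluations of the system. With $\R^n$ in
place of $\C^n$, it is NP-hard to approximate the volume within a factor $2^n$, even for quadratic
forms with $A=n^{O(1)}$.
\end{theorem}

Our starting point is H\"ormander's estimate for the $\bar\partial$ equation \cite{H65}, which yields a
Poincar\'e inequality in the presence of circular symmetry. This mechanism is known in analysis. It
underlies Cordero-Erausquin's treatment \cite{CE} of Berndtsson's complex Pr\'ekopa theorem \cite{B98},
and Chafa\"\i\ \cite{Cha} uses it for the Ginibre gas. The new part is the route from this inequality
to an algorithm, where convexity has to be replaced in three more places.
\begin{itemize}
\item The cost of one step of the walk is usually bounded using a separating hyperplane. We use
subharmonicity of the gauge. For these bodies this saves a factor $n$ over the general bound of \cite{VW}.
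\item The boundary may have cusps. We average $\log h$ over small ellipsoids. This preserves
pseudoconvexity, gives a body with a Lipschitz gauge, and can be simulated with the oracle.
\item Rounding must rule out a large amount of volume far from the region explored so far. We certify
this by the concavity of a Gaussian partition function on a logarithmic scale.
\end{itemize}

\section{Preliminaries}

We use the following standard facts; see \cite{JP}.
\begin{enumerate}
\item[(P1)] Sums, finite maxima, convex nondecreasing functions and averages of translates of psh
functions are psh. So is a supremum of psh functions that is upper semicontinuous, and so is
$\log\sum_j|F_j|^2$ for holomorphic $F_j$. The value of a psh function at $z$ is at most its average at
$z+w$, for any random vector $w$ with a circular law.
\item[(P2)] If $u$ is circular and psh, then $\tau\mapsto u(e^\tau z)$ is convex and nondecreasing.
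\item[(P3)] If $u$ is psh on a pseudoconvex open set, then $\{u<0\}$ is pseudoconvex.
\end{enumerate}

Let $\gamma_s(z)=(\pi s)^{-n}e^{-|z|^2/s}$, and let $G$ denote a fresh sample from $\gamma_1$ each time
it appears. Then $\Var F(G)\le\frac12\E|\nabla F(G)|^2$, and
$\Prob(F(G)\le\E F(G)-t)\le e^{-t^2}$ for $1$-Lipschitz $F$ and $t\ge0$. For a balanced body $K$ put
\[
Z(s)=\int_Ke^{-|z|^2/s}dz,\qquad \mu_s=\frac{1_K\,e^{-|z|^2/s}}{Z(s)}\,dz,\qquad
m(s)=\frac{d\log Z(s)}{d\log s}=\E_{\mu_s}\frac{|z|^2}{s}.
\]
The \emph{Poincar\'e constant} of a probability measure is the least $C$ such that
$\Var g\le C\,\E|\nabla g|^2$ for all real $g$ with $g,\nabla g\in L^2$. We need one result from
complex analysis.

\begin{lemma}[{\cite[Theorem 2.2.1$'$]{H65}}]\label{lem:hormander}
Let $K\subseteq\C^n$ be open and pseudoconvex, and let $s>0$. Let $\alpha=\sum_j\alpha_j\,d\bar z_j$
satisfy $\bar\partial\alpha=0$ and have coefficients in $L^2(K,\gamma_s)$. Then there is a function $u$
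with $\bar\partial u=\alpha$ and $\int_K|u|^2\gamma_s\le s\int_K\sum_j|\alpha_j|^2\gamma_s$.
\end{lemma}

\section{Isoperimetry}

\subsection{Isoperimetry of pseudoconvex bodies}

Restricting a Gaussian to a balanced pseudoconvex body does not increase its Poincar\'e constant. We
include the short proof, which follows the ideas of \cite{CE,Cha}.

\begin{prop}\label{prop:poincare}
If $K$ is a balanced pseudoconvex body, then $\Var_{\mu_s}g\le\frac s2\E_{\mu_s}|\nabla g|^2$. For
circular $g$, the constant $\frac s2$ can be replaced by $\frac s4$.
\end{prop}
\begin{proof}
Since $g$ is real, $\sum_j|\partial g/\partial\bar z_j|^2=\frac14|\nabla g|^2$.
Lemma~\ref{lem:hormander} with $\alpha=\bar\partial g$ gives a holomorphic function $F=g-u$ with
$\E|g-F|^2\le\frac s4\E|\nabla g|^2$. Decompose $g=\sum_{k\in\mathbb Z}g_k$ orthogonally in
$L^2(\mu_s)$, where $g_k(z)=\frac1{2\pi}\int_0^{2\pi} e^{-ik\theta}g(e^{i\theta}z)\,d\theta$, and do the
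same for $F$. For $z\in K$, the map $\zeta\mapsto F(\zeta z)$ is holomorphic near the closed unit disc.
Hence $F_0$ is constant and $F_k=0$ for $k<0$, so
\[
\E|g-F|^2\ge\Var g_0+\sum_{k<0}\E|g_k|^2 .
\]
Since $g_{-k}=\overline{g_k}$, the right side is at least $\frac12\Var g$. It equals $\Var g$ when $g=g_0$.
\end{proof}

The next lemma says in particular that $\log Z$ is concave in $\log s$, a special case of Berndtsson's
theorem \cite{B98}.

\begin{lemma}\label{lem:concave}
Let $K\subseteq RB$ be a balanced pseudoconvex body. Then $\Var_{\mu_s}(|z|^2/s)\le m(s)$, the function
$m$ is nonincreasing, and $m(s)\le\min\{n,R^2/s\}$.
\end{lemma}
\begin{proof}
The first claim is Proposition~\ref{prop:poincare} for the circular function $|z|^2/s$. It gives
$dm/d\log s=\Var_{\mu_s}(|z|^2/s)-m\le0$. Finally, $m(s)\to n$ as $s\to0$, and $|z|\le R$ on $K$.
\end{proof}

\subsection{Lower bounds beyond pseudoconvexity}

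For a uniform point of a balanced body, the direction has density proportional to $h^{-2n}$ on the unit
sphere. The ratio $\vol(K)/\vol(B)$ is the average of $h^{-2n}$ over the sphere.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
In both parts we split $z=(z',z'')$ orthogonally and put $x=|z'|^2/|z|^2$. Note that
$|\nabla x|=2\sqrt{x(1-x)}/|z|$.

(a) Let $z',z''\in\C^{n/2}$ and $q=2\sqrt{x(1-x)}$. Define $h=|z|\max\{q,\frac12\}^{(1+\kappa)/2}$.
Then $B\subseteq K\subseteq2B$, and
\[
\log h+\kappa\log|z|=\tfrac{1+\kappa}2\log\max\big\{2|z'||z''|,\ |z|^2/2\big\}
\]
is psh. On the sphere, $x$ has density proportional to $q^{n-2}$. Under the uniform measure on $K$, its
density is therefore proportional to $q^{-2-\kappa n}$ where $q\ge\frac12$. We have $q\ge0.97$ on
$I=[0.4,0.6]$ and $0.6\le q\le0.8$ on $I'=[0.1,0.2]$. Thus
$\Prob(x\in I)\le2\cdot1.2^{-\kappa n}\,\Prob(x\in I')$.

Let $g$ be $10x-5$ clipped to $[-1,1]$. By symmetry $\E g=0$, so $\Var g\ge\Prob(x\in I')$. Also
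$|\nabla g|\le10\cdot 1_{x\in I}/|z|$, and the conditional mean of $|z|^{-2}$ given the direction is at
most $n/(n-1)\le2$. Hence $\E|\nabla g|^2\le200\,\Prob(x\in I)\le400\cdot1.2^{-\kappa n}\Var g$.

(b) For a unit vector $v$, let $z''$ be the component of $z$ in the complex line spanned by $v$. On the
sphere, $\Prob(x\le t)=t^{n-1}$. Let $H$ be the binary entropy and
$D(\lambda\|x)=-H(\lambda)-\lambda\log x-(1-\lambda)\log(1-x)$. Put $b=1-\kappa/4$ and
$x_0=\kappa/100$, and let $\bar x$ be $x$ clipped to $[x_0,b]$. Define $K_v$ by the gauge
\[
h=|z|\exp\big(-\tfrac{1+\kappa}2D(b\|\bar x)\big).
\]
The function $(\log h+\kappa\log|z|)/(1+\kappa)$ is the supremum of $\log|z|-\frac12D(b\|x_0)$ and of
\[
\log|z|-\tfrac12D(\lambda\|x)=\lambda\log|z'|+(1-\lambda)\log|z''|+\tfrac12H(\lambda),
\qquad b\le\lambda\le1 .
\]
By (P1), $K_v$ is $\kappa$-pseudoconvex. Since $0\le D(b\|\bar x)\le\log(1/x_0)$, we have
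$B\subseteq K_v\subseteq(100/\kappa)B$. Since $|\partial_xD(b\|x)|\le1/x$ for $x\le b$, we have
$|\nabla h|\le1+2/\sqrt{x_0}\le21/\sqrt\kappa$.

Now use $(1+\kappa)b\ge1+\kappa/2$ and $H(b)\le\frac\kappa4\log\frac{4e}\kappa$. The directions with
$x\le x_0$ give
\[
\frac1n\log\frac{\vol(K_v)}{\vol(B)}\ \ge\ (1+\kappa)D(b\|x_0)-\log\frac1{x_0}\ \ge\
\frac\kappa2\log\frac{100}\kappa-\frac\kappa2\log\frac{4e}\kappa\ \ge\ \kappa .
\]
On the other hand, $K_v$ agrees with $B$ outside the cone $\{x<b\}$. For uniformly random $v$, a fixed
point lies in this cone with probability at most $b^{n-1}\le e^{-\kappa(n-1)/4}$. So an algorithm with
$T$ queries behaves identically on $B$ and $K_v$, except with probability $Tb^{n-1}$. A volume
algorithm must tell these bodies apart. A sampler for $K_v$ must output a point of the cone with
probability at least $3/4-e^{-\kappa n}$, but does so with probability at most $(T+1)b^{n-1}$. In both
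cases $T=\Omega(e^{\kappa n/4})$.
\end{proof}

\section{Sampling pseudoconvex bodies}

In Sections~\ref{sec:walk} and~\ref{sec:cooling}, $K\subseteq RB$ is a balanced pseudoconvex body whose
gauge $h$ is $1$-Lipschitz. In particular $B\subseteq K$. Sections~\ref{sec:smooth} and~\ref{sec:round}
reduce the general case to this one.

\subsection{The walk}\label{sec:walk}

We use the proximal sampler \cite{LST,CCSW}, implemented by rejection as in the In-and-Out walk
\cite{KVZ}. Fix $0<\eta<s$ and put $\lambda=1-\eta/s$. One step from $z$ is:
\begin{enumerate}
\item Set $a=\lambda z+\sqrt{\lambda\eta}\,G$.
\item Draw $z'=a+\sqrt\eta\,G$ repeatedly until $z'\in K$, and move to $z'$.
\end{enumerate}
If $z\sim\mu_s$, then $(z,a)$ has density
\begin{equation}\label{eq:joint}
1_K(z)\,\gamma_\eta(z-a)\,\gamma_{s-\eta}(a)/\gamma_s(K),
\end{equation}
and the second operation resamples $z$ given $a$. The transition operator on $L^2(\mu_s)$ is therefore
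$\mathcal A^*\mathcal A$, where $\mathcal Ag(a)=\E[g(z)\mid a]$. The following lemma is the heat flow
argument of \cite{CCSW}.

\begin{lemma}\label{lem:gap}
On functions of mean zero in $L^2(\mu_s)$, the transition operator has norm at most $1-\eta/s$.
\end{lemma}
\begin{proof}
It suffices to show that $\Var(\mathcal Ag)\le\lambda\Var g$ for bounded $g$. Let $y_t=z+\sqrt t\,G$
have density $p_t$, and let $g_t(y)=\E[g(z)\mid y_t=y]$. By Proposition~\ref{prop:poincare} and
tensorization, $p_t$ has Poincar\'e constant at most $(s+t)/2$. Both $p_t$ and $g_tp_t$ solve the heat
equation $\partial_t=\frac14\Delta$. Since $K$ is bounded, we may integrate by parts to get
\[
\frac d{dt}\Var_{p_t}g_t=-\frac12\E_{p_t}|\nabla g_t|^2\le-\frac{\Var_{p_t}g_t}{s+t}\qquad(t>0).
\]
As $\Var_{p_t}g_t\le\Var g$ for all $t>0$, this yields $\Var_{p_t}g_t\le\frac s{s+t}\Var g$. Finally,
$a/\lambda=y_t$ for $t=\eta/\lambda$, and for this $t$ we have $s/(s+t)=\lambda$.
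\end{proof}

\begin{lemma}\label{lem:trials}
Let $L\ge2$ and $\eta\le\min\{s/(2n),\,1/(n^2L)\}$. If $z\sim\mu_s$, then the number $T$ of queries in
one step satisfies $\Prob(T>j)\le30/(j+1)$ for all integers $0\le j\le e^L-1$.
\end{lemma}
\begin{proof}
Let $\ell(a)=\Prob(a+\sqrt\eta\,G\in K)$. The gauge $h=e^{\log h}$ is psh, so
$\E\,h(a+\sqrt\eta\,G)\ge h(a)$. Gaussian concentration then gives
\[
\ell(a)\le e^{-(h(a)-1)^2/\eta}\qquad\text{if } h(a)\ge1 .
\]
Thus for $0<q<1$ we have $\{\ell>q\}\subseteq c_qK$, where $c_q=1+\sqrt{\eta\log(1/q)}$. A change of
variables shows that $\gamma_s(cK)\le c^{2n}\gamma_s(K)$ for $c\ge1$. Hence
\[
\frac{\gamma_{s-\eta}(c_qK)}{\gamma_s(K)}\le\lambda^{-n}c_q^{2n}
\le2\exp\Big(2\sqrt{\log(1/q)/L}\Big)\le2e\,q^{-1/L}.
\]
By \eqref{eq:joint}, $a$ has density $\ell\,\gamma_{s-\eta}/\gamma_s(K)$. So for $0<x\le1$,
\[
\Prob(\ell(a)\le x)\le\int\frac{\min\{\ell,x\}\,\gamma_{s-\eta}}{\gamma_s(K)}
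=\int_0^x\frac{\gamma_{s-\eta}(\ell>q)}{\gamma_s(K)}\,dq\le4e\,x^{1-1/L}.
\]
For $j\ge1$, let $U$ be the minimum of $j$ independent uniform variables on $[0,1]$. By Jensen's
inequality,
\[
\Prob(T>j)=\E(1-\ell(a))^j=\Prob(\ell(a)\le U)\le4e\,(j+1)^{-1+1/L}\le 4e^2/(j+1).\qedhere
\]
\end{proof}

\subsection{Cooling and mixing time}\label{sec:cooling}

We follow the Gaussian cooling of \cite{CV}, with Lemma~\ref{lem:concave} in place of the estimates
that are proved there from logconcavity.

\begin{prop}\label{prop:cooling}
Let $1\le S\le R^2$ and $W=n^2\min\{R^2,nS\}$. One can sample from $\mu_S$ with
$W\log^{O(1)}(nR/\eps)$ expected queries. With $\eps^{-2}$ times as many, one can compute $\log Z(S)$
within $\pm\eps$ with probability at least $0.9$.
\end{prop}
\begin{proof}
\emph{The algorithm.} Let $L=C\log(nR/\eps)$ for a large constant $C$, and let $\zeta=e^{-L}$. Take
$\alpha=1$ for sampling and $\alpha=\eps^2/(1000L)$ for estimation. With $M(s)=\min\{n,R^2/s\}$, define
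\[
s_0=\frac{\eps}{10n},\qquad s_{i+1}=\min\big\{S,\ s_ie^{\alpha/M(s_i)}\big\},\qquad
\Delta_i=\log\frac{s_{i+1}}{s_i},
\]
until $s_k=S$. Write $\mu_i=\mu_{s_i}$ and $m_i=m(s_i)$. Then $m_i\Delta_i\le\alpha$ and
$\sum_i\Delta_i\le L$.

Draw $z_0\sim\mu_0$ by rejection from $\gamma_{s_0}$. Each trial succeeds with probability at least
$\gamma_{s_0}(B)\ge1-\eps/10$. In phase $i=1,\dots,k$, start at $z_{i-1}$ and run
$\lceil Ls_i/\eta_i\rceil$ steps of the walk for $\mu_i$, with $\eta_i=\min\{s_i/(2n),1/(n^2L)\}$.
Call the result $z_i$. The sample is $z_k$, and the estimate of $\log Z(S)$ is
\[
n\log(\pi s_0)+\sum_{i<k}\Delta_iQ_i,\qquad\text{where } Q_i=|z_i|^2/s_i\le\bar Q:=R^2/s_0 .
\]

\emph{Mixing.} For a signed measure $\nu$, let $\|\nu\|_i$ be the $L^2(\mu_i)$ norm of $d\nu/d\mu_i$.
By Lemma~\ref{lem:concave},
\begin{equation}\label{eq:warm}
d\mu_i/d\mu_{i+1}\le Z(s_{i+1})/Z(s_i)\le e^{m_i\Delta_i}\le e .
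\end{equation}
Suppose that $\nu\ge0$ has mass $c\le1$ and $\|\nu\|_i\le2$. Then $\|\nu\|_{i+1}\le2\sqrt e$. By
Lemma~\ref{lem:gap}, its image $\nu'$ after phase $i+1$ satisfies
$\|\nu'-c\mu_{i+1}\|_{i+1}\le4\zeta$. In particular $\|\nu'\|_{i+1}\le2$, so the same conclusion holds
after every later phase.

Starting from $\mu_0$, this shows that the law $\nu_i$ of $z_i$ satisfies
$\|\nu_i-\mu_i\|_i\le4\zeta$. This gives the accuracy of the sample. Starting from the measure
$(|z|^2/R^2)\,\nu_i$, it shows that $|\E\,Q_i(Q_j-m_j)|\le4\zeta\bar Q^2$ for $i<j$.

\emph{The estimate.} These bounds and Lemma~\ref{lem:concave} give
\[
\E\Big(\sum_i\Delta_i(Q_i-m_i)\Big)^2\le\sum_i\Delta_i^2m_i+O(\zeta\bar Q^2L^2)
\le\alpha L+O(\zeta\bar Q^2L^2)\le\frac{\eps^2}{500}.
\]
The sum $\sum_i\Delta_im_i$ is a Riemann sum for $\log(Z(S)/Z(s_0))=\int_{s_0}^Sm\,d\log s$. Since $m$
is nonincreasing and $M(s_i)\ge(1+m_i)/2$, its error is at most
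\[
\sum_i\Delta_i(m_i-m_{i+1})\le2\alpha\sum_i\frac{m_i-m_{i+1}}{1+m_i}\le2\alpha\log(1+n)\le\frac\eps{10}.
\]
Also $|\log Z(s_0)-n\log(\pi s_0)|\le\eps/5$. By Chebyshev's inequality, the total error is at most
$\eps$ with probability at least $0.99$.

\emph{The cost.} There are $O(M(s)/\alpha)$ phases with $s_i\in[s,es]$, and each has $O(L(n+n^2Ls))$
steps. Since $n^2sM(s)\le W$ for $s\le S$, there are $O(WL^3/\alpha)$ steps in all. By
\eqref{eq:warm}, at any step of phase $i$ the current law is at most $e\mu_i$ plus a measure of mass
$4\zeta$. Lemma~\ref{lem:trials} therefore gives $\Prob(T>j)=O(1/(j+1))$ for $j\le e^L-1$. We abort,
and output $0$, if a step uses $\lfloor e^L\rfloor$ queries. Each step then costs $O(L)$ expected
queries and aborts with probability $O(\zeta)$. For large $C$, the total probability of aborting is at
most $\eps/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
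Apply Proposition~\ref{prop:cooling} with $S=R^2$ and with $\eps$ reduced by a constant factor. To
sample uniformly, accept a sample $z$ from $\mu_S$ with probability $e^{|z|^2/R^2-1}\in[1/e,1]$, and
repeat upon rejection. For the volume, use $\vol(K)=Z(S)\,\E_{\mu_S}e^{|z|^2/R^2}$, and estimate the
expectation from $O(\eps^{-2})$ independent samples.
\end{proof}

\subsection{Smoothing}\label{sec:smooth}

From now on $K$ is as in Theorem~\ref{thm:main}, and ``polynomial'' means at most
$(n\sigma\log(2R)/\eps)^{O(1/p)}$. Let $\|\cdot\|$ be a Hermitian norm whose open unit ball $E$ satisfies
\begin{equation}\label{eq:frame}
B\subseteq E\subseteq\sqrt J\,\conv K ,
\end{equation}
where $J\ge1$ is polynomial. The ellipsoid $E$ may be far smaller than $K$. Define
\[
\Lambda=1+\log(3R),\quad t=\Big(\frac{\eps^2}{8n\Lambda\sigma}\Big)^{1/p},\quad
\rho=\frac t{20\sqrt J},\quad \Lambda'=1+\log\frac R\rho,\quad \rho'=\frac\rho{n\Lambda\Lambda'}.
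\]
Then $1/\rho'$ is polynomial and $20\rho E\subseteq t\conv K$. Let $v=\max\{\log h,-1\}$, let $u(z)$ be
the average of $v$ over $z+\rho E$, and put $K'=\{u<0\}$.

\begin{lemma}\label{lem:smooth}
The set $K'$ is a balanced pseudoconvex body contained in $K$, and $\vol(K')\ge(1-\eps)\vol(K)$. Its
gauge $h'$ is $(1/\rho')$-Lipschitz with respect to $\|\cdot\|$.
\end{lemma}
\begin{proof}
We first show that $K$ contains a multiple of its convex hull. Let $w\in t\conv K$, and let $z$ be
uniform in $K$. The law of $z$ is circular and $h(w+z)\le|w+z|\le2R$. By (P1) and \eqref{eq:param},
\[
\log h(w)\le\E\log h(w+z)\le\Lambda\,\Prob(w+z\notin K)\le\Lambda\sigma t^p\le1 .
\]
Hence $h\le e/10<1/e$ on $2\rho E$, and $u=-1$ on $\rho E$. The function $u$ is continuous, circular
and psh, and $u\ge v\ge\log h$. By (P2) and (P3), $K'$ is a balanced pseudoconvex body inside $K$.

\emph{Volume.} Let $\delta=\eps/(4n)$ and $K_0=e^{-\delta}K$. For $z\in K_0$, let $q(z)$ be the
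fraction of $z+\rho E$ that lies outside $K_0$. Then $u(z)\le-\delta+\Lambda q(z)$. The body $K_0$ has
parameters $(\sigma,p)$ and $\rho E\subseteq t\conv K_0$, so the average of $q$ over $K_0$ is at most
$\sigma t^p$. By Markov's inequality, $K'$ misses at most a fraction $\Lambda\sigma t^p/\delta=\eps/2$
of $K_0$. As $\vol(K_0)=e^{-\eps/2}\vol(K)$, the volume bound follows.

\emph{The gauge.} On $3RB$, the values of $v$ lie in an interval of length $\Lambda$. The convex body
$\rho E$ has parameters $(n,1)$. Therefore
\begin{equation}\label{eq:lip}
|u(y)-u(y')|\le n\Lambda\|y-y'\|/\rho\qquad\text{for } y,y'\in2RB .
\end{equation}
If $z$ is in the closure of $K'$, then $u(z)\le0$ and $e^{-\Lambda'}z\in\rho E$. By (P2),
\begin{equation}\label{eq:slope}
u(e^{-\tau}z)\le-\min\{1,\tau/\Lambda'\}\qquad\text{for }\tau\ge0 .
\end{equation}
Let $z\in K'$, $b>0$ and $\|w\|<\rho'$. Since $\log(1+b)\ge b/(1+b)$, \eqref{eq:lip} and
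\eqref{eq:slope} give
\[
u\Big(\frac{z+bw}{1+b}\Big)<-\frac b{(1+b)\Lambda'}+\frac{n\Lambda}\rho\cdot\frac{b\rho'}{1+b}=0 .
\]
Thus $K'+b\rho'E\subseteq(1+b)K'$ for all $b>0$. By homogeneity, $h'(z+w)\le h'(z)+\|w\|/\rho'$ for all
$z,w$.
\end{proof}

By \emph{working coordinates} we mean complex linear coordinates in which $\rho'E$ is the unit ball.
In these coordinates $K'$ has a $1$-Lipschitz gauge and lies in the ball of radius $R'=R/\rho'$.

\begin{lemma}\label{lem:oracle}
Consider the algorithms of Proposition~\ref{prop:cooling} for $K'$ in working coordinates, with
polynomial $S$, radius bound $\max\{R',\sqrt S\}$ and inverse polynomial error. Using the membership
oracle of $K$, they can be simulated in polynomial time, with any prescribed inverse polynomial
probability of failure.
\end{lemma}
\begin{proof}
Points outside the original ball $RB$ are not in $K'$. At any other point we can estimate $u$ within
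$\pm\xi$, with failure probability $\xi$, using $\mathrm{poly}(\Lambda/\xi)$ queries. For this we
evaluate $v$ by bisection at random points of $z+\rho E$ and average. We answer the query according to
the sign of the estimate. Unless the estimate fails, the answer can be wrong only if $|u(z)|\le\xi$.

Let $z^*\in\partial K'$, so that $u(z^*)=0$. By \eqref{eq:slope} and convexity,
$u(e^\tau z^*)\ge\tau/\Lambda'$ for $\tau\ge0$. Together with \eqref{eq:slope}, this shows that
$|u(z)|\le\xi<1$ implies $|\log h'(z)|\le\xi\Lambda'$.

Now consider a run with an exact oracle for $K'$, in working coordinates. Given the past, each query
has a density $\phi(z)=\gamma_\eta(z-a)$, where $\eta\le1$ and $1/\eta$ is polynomial. Put
$\Phi(\tau)=\int_{e^\tau K'}\phi=\int_{K'}e^{2n\tau}\phi(e^\tau z)\,dz$. Then
\[
|\Phi'(\tau)|\le\int|2n\phi+z\cdot\nabla\phi|\le4n+2|a|\sqrt{n/\eta}.
\]
So the query satisfies $|\log h'|\le\xi\Lambda'$ with probability at most
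$2\xi\Lambda'(4n+2|a|\sqrt{n/\eta})$.

By Markov's inequality, except with an inverse polynomial probability of our choice, the run draws
polynomially many Gaussians and each has polynomial norm. We stop the run if this fails. Each $|a|$ is
at most the sum of these norms. Hence, for a small enough inverse polynomial $\xi$, a union bound shows
that all simulated answers agree with the exact ones with the required probability.
\end{proof}

\subsection{Rounding}\label{sec:round}

The radius $R'$ may be exponentially large, so we cannot afford to cool until the Gaussian is flat.
Instead we enlarge $E$ until a Gaussian of polynomial variance covers nearly all of $K'$. Progress is
measured by a determinant, as in the construction of barycentric spanners \cite{AwK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain a list $X$, which consists of the standard basis vectors followed by points of $K$. Put
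$\Sigma=\sum_{x\in X}xx^*$ and $\|z\|=|\Sigma^{-1/2}z|$. We only append points $z$ with $\|z\|\ge1$,
and each of them multiplies $\det\Sigma$ by $1+\|z\|^2\ge2$. Since $\det\Sigma\le(|X|R^2)^n$, we always
have $|X|\le J$ for some $J=O(n\log(nR))$. The unit ball of $\|\cdot\|$ is
$E=\{\sum_xc_xx:\sum_x|c_x|^2<1\}$. It satisfies \eqref{eq:frame}, because $\sum_x|c_x|<\sqrt J$. Set
\[
\beta=\frac{\eps}{\log(R'^2/\eps)},\qquad S=\frac2{\beta\rho'^2}.
\]
Both $1/\beta$ and $S$ are polynomial. One round of the algorithm is as follows, with $\mu_S$, $m$ and
$Z$ referring to the current $K'$ in working coordinates.
\begin{enumerate}
\item Using Lemma~\ref{lem:oracle}, draw $\lceil(16/\beta)\log(J/\eps)\rceil$ independent points, each
within total variation distance $\beta/16$ of $\mu_S$.
\item If one of them lies in $K$ and has $\|z\|\ge1$, append it to $X$ and begin a new round.
Otherwise stop.
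\end{enumerate}
There are at most $J$ rounds.

Suppose that $m=m(S)\ge\beta$ in some round. Let $y\sim\mu_S$ be the working coordinates of a point
$z$, and let $Q=|y|^2/S$. By Lemma~\ref{lem:concave}, $\E Q^2\le m^2+m$. The Paley--Zygmund inequality
gives
\[
\Prob(Q\ge\beta/2)\ge\frac m{4(m+1)}\ge\frac\beta8 .
\]
The event $Q\ge\beta/2$ is exactly $\|z\|\ge1$. So the algorithm stops in such a round with probability
at most $\eps/J$. With probability at least $1-\eps$, therefore, $m(S)<\beta$ in the last round.

In that case Lemma~\ref{lem:concave} controls all larger scales. In working coordinates,
\[
0\le\log\frac{\vol(K')}{Z(S)}=\int_S^\infty m(s)\,\frac{ds}s
\le\beta\log\frac{R'^2}\eps+\int_{R'^2/\eps}^\infty\frac{R'^2}{s^2}\,ds=2\eps .
\]
By Lemma~\ref{lem:smooth}, $(1-3\eps)\vol(K)\le Z(S)\le\vol(K)$ in these coordinates. The density of
$\mu_S$ is at most $1_K/Z(S)$, so $\mu_S$ is within total variation distance $3\eps$ of the uniform
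measure on $K$. One more use of Lemma~\ref{lem:oracle} gives a sample from $\mu_S$ and an estimate of
$Z(S)$. We multiply the estimate by the Jacobian $\rho'^{2n}\det\Sigma$ to return to the original
coordinates. Reducing $\eps$ by a constant factor completes the proof.
\end{proof}

\subsection{Densities and polynomial inequalities}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We use the standard lifting of a density to a body. Let $k=\lceil1+2n\log R\rceil$ and
\[
K=\{(z,y)\in\Omega\times\C^k:\ 2k\log|y|+\varphi(z)<0\}.
\]
By (P2) and (P3), $K$ is a balanced pseudoconvex body. It lies between the balls of radii $1/2$ and
$2R$. The fiber over $z$ is a ball of radius $f(z)^{1/2k}\le1$ and volume $\pi^kf(z)/k!$. So it
suffices to sample $K$ and estimate its volume.

A vector in $\conv K$ has the form $(w,w')$ with $w\in\conv\Omega$ and $|w'|\le1$. Translation by
$t(w,0)$ loses at most a fraction $\sigma t$ of $K$. Translation by $t(0,w')$ loses at most a fraction
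$ktf(z)^{-1/2k}$ of the fiber over $z$. Since $\vol(\Omega)\le eR^{2n}\int f\le e^k\int f$, H\"older's
inequality gives $\int f^{1-1/2k}\le2\int f$. Thus $K$ has parameters $(\sigma+2k,1)$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, complex case]
The gauge of the set is $h=\max\{|z|,\max_j|P_j|^{1/d_j}\}$, where $d_j=\deg P_j$. By (P1), $\log h$ is
psh. The complex gradient of $P_j$ has norm at most $Ad_j|z|^{d_j-1}$. So wherever
$|P_j|^{1/d_j}\ge|z|>0$, the gradient of $|P_j|^{1/d_j}$ has norm at most $A$. Hence $h$ is
$A$-Lipschitz. Dilate the set by $A$ and apply Theorem~\ref{thm:fast} with $R=A$.
\end{proof}

The real case is proved in the appendix.

\subsection{Discussion}

Our results stop short of all balanced pseudoconvex bodies, because the running time is polynomial in
$\sigma$. The parameter $\sigma$ is large for sets such as $\{z\in B:|z_1^2+\dots+z_n^2|<\tau\}$ with
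$n\ge3$ and tiny $\tau$, which are thin neighborhoods of a curved variety. No linear change of
coordinates helps there. We do not know whether the dependence on $\sigma$ can be made logarithmic. It
seems to require a walk that moves along holomorphic curves. We have also made no attempt to optimize
the exponent in Theorem~\ref{thm:main}, and it is natural to ask whether rounding can be done at the
cubic cost of Theorem~\ref{thm:fast}.

\section{Appendix: hardness over the reals}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, real case]
We reduce from deciding whether a graph on $m$ vertices has a cut with at least $c$ edges, where
$1\le c\le m^2$. The variables are $x_0,\dots,x_m\in\R$ and $y_0,\dots,y_m\in\R^4$, so $n=5(m+1)$. Put
\[
Q_0=\sum_{\text{edges }ij}(x_i-x_j)^2-(4c-2)x_0^2,\qquad Q_i=x_0^2-x_i^2\quad(1\le i\le m),
\]
and let $P_i=(Q_i-|y_i|^2)/\tau$ for $0\le i\le m$, where $\tau\le n^{-2}$. Let $K$ be the subset of
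the unit ball on which all $|P_i|<1$. The constants $C_1,C_2$ below are absolute.

Suppose that every cut has at most $c-1$ edges. A convex function on a cube is maximized at a vertex,
so $\sum_{ij}(x_i-x_j)^2\le4(c-1)\max_{i\ge1}x_i^2$. On $K$ every $Q_i$ exceeds $-\tau$. Hence
\[
(4c-2)x_0^2-\tau<4(c-1)(x_0^2+\tau),
\]
which gives $x_0^2<2c\tau$. All $x_i^2$ and $|y_i|^2$ are then at most $n^{O(1)}\tau$, and
$\vol(K)\le(n^{C_1}\tau^{1/2})^n$.

Suppose instead that signs $\chi_i=\pm1$ define a cut with at least $c$ edges. At $x_0=1$,
$x_i=(1-\frac1{8c})\chi_i$, we have $Q_0\ge1$ and $Q_i\ge\frac1{8c}$. Scale this point by $n^{-3}$. On a
cube of side $n^{-O(1)}$ around the scaled point, every $Q_i$ is at least $n^{-O(1)}$ and
$|x|^2+\sum_iQ_i<1/2$. For $x$ in this cube, $(x,y)\in K$ whenever $Q_i\le|y_i|^2<Q_i+\tau$ for all $i$.
The $i$-th of these shells in $\R^4$ has volume at least $Q_i\tau$. Thus
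$\vol(K)\ge(n^{-C_2}\tau^{1/5})^n$.

For $\tau=n^{-C}$ with $C$ a large constant, the two bounds differ by a factor greater than $4^n$, and
$A=n^{O(1)}$.
\end{proof}

\end{document}
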